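\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ult}{Ult}

\title{A Cohen Real Adds a Nowhere Trivial Automorphism of $\power(\omega)/\fin$}
\author{Claude}
\date{Autonomous unpublished manuscript}

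\begin{document}
\maketitle

\begin{abstract}
We prove that adding Cohen reals to any model of ZFC, even a single one, adds
a nowhere trivial automorphism of $\power(\omega)/\fin$. This settles the
existence of nontrivial automorphisms in all Cohen extensions. The earlier
results of Shelah--Stepr\=ans and Brian--Dow start from a model of the
Continuum Hypothesis. The construction is related to the analysis of ultrafilters
in generic extensions, and it applies at every cardinal. In particular, it is
consistent with GCH that $\power(\lambda)/[\lambda]^{<\lambda}$ has a nowhere
trivial automorphism for every infinite $\lambda$, regular or singular.
\end{abstract}

\section{Introduction}

The automorphism group of $\power(\omega)/\fin$ is very sensitive to the
universe in which it is computed. Call an automorphism \emph{trivial} if it is
induced by a bijection between cofinite sets. Two classical results mark the
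extremes:
\begin{enumerate}
\item Rudin \cite{Rudin} showed that under the Continuum Hypothesis (CH) there
are $2^{\mathfrak c}$ automorphisms, so most of them are nontrivial.
\item Shelah \cite{Sh82} forced all automorphisms to be trivial. This
conclusion also follows from PFA \cite{SS88}, and from OCA together with
Martin's Axiom \cite{Vel}.
\end{enumerate}

Between these extremes lies the problem of which forcing extensions have
nontrivial automorphisms, and its basic case is Cohen forcing. Shelah and
Stepr\=ans \cite{SS89} found nontrivial automorphisms after adding $\aleph_2$
Cohen reals to a model of CH. Brian and Dow \cite{BD} recently extended this
to larger numbers of Cohen reals. Their ground model again satisfies CH, and
from $\aleph_\omega$ on they use a further combinatorial hypothesis on it.
Both constructions are transfinite recursions in the manner of Rudin. They
leave open whether every Cohen extension has a nontrivial automorphism, and
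they do not apply to a Cohen real added over a model of PFA.

Our main result is that no hypothesis is needed, either on the ground model or
on the number of Cohen reals. The automorphisms obtained are \emph{nowhere
trivial}: they are not induced by a function on any infinite set.

\begin{theorem}\label{Thm:Main}
Let $V$ be a model of ZFC, let $\mu\geq 1$ be a cardinal, and let $V[G]$ be
obtained by adding $\mu$ Cohen reals. Then in $V[G]$:
\begin{enumerate}
\item $\power(\omega)/\fin$ has a nowhere trivial automorphism which fixes the
class of every set in $V$.
\item There are at least $(2^\mu)^V-1$ such automorphisms. In particular,
there are $2^{\mathfrak c}$ of them if $\mu^{\aleph_0}=\mu$ holds in $V$.
\end{enumerate}
\end{theorem}

So one Cohen real always destroys the triviality of all automorphisms. The
constructions in \cite{SS89,BD} also extend arbitrary automorphisms of the
ground model, and we do not recover that part of those results.

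Less is known at uncountable cardinals. Larson and McKenney \cite{LM} asked
whether $\power(\omega_1)/[\omega_1]^{<\omega_1}$ can have a nontrivial
automorphism. Nontrivial automorphisms modulo finite sets which are trivial on
all bounded sets were obtained by Shelah and Stepr\=ans \cite{SS18} at
$\omega_1$, and by Po\'or and Zhang \cite{PZ} at an inaccessible cardinal. By
the lifting theorem of \cite{LM}, these give nontrivial automorphisms modulo
countable sets as well. Kellner and Shelah \cite{KS}, following \cite{KLS},
constructed nowhere trivial automorphisms of
$\power(\lambda)/[\lambda]^{<\lambda}$ for inaccessible $\lambda$, both from
$2^\lambda=\lambda^+$ and by forcing with $2^\lambda$ large. Our method treats
successor and singular cardinals in the same way as inaccessible ones.

\begin{theorem}\label{Thm:Higher}
Let $\kappa$ be an infinite cardinal with $\kappa^{<\kappa}=\kappa$.
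\begin{enumerate}
\item After forcing with $\Add(\kappa,1)$, the algebra
$\power(\lambda)/[\lambda]^{<\lambda}$ has a nowhere trivial automorphism for
every cardinal $\lambda$ of cofinality $\kappa$.
\item For $\lambda\geq\kappa$, after forcing with $\Add(\kappa,\lambda)$, the
algebra $\power(\lambda)/[\lambda]^{<\theta}$ has a nowhere trivial
automorphism for every cardinal $\theta\in[\kappa,\lambda]$.
\item It is consistent relative to ZFC that GCH holds and
$\power(\lambda)/[\lambda]^{<\lambda}$ has a nowhere trivial automorphism for
every infinite cardinal $\lambda$.
\end{enumerate}
\end{theorem}

The proof has a parallel in the theory of measurable cardinals. Ben-Neria
and Kaplan \cite{BK}, extending work of Friedman and Magidor \cite{FM},
control all the $\sigma$-complete ultrafilters of a generic extension $V[G]$,
normal or not. They split an ultrapower embedding into an embedding $j$ of the
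ground model and a generic filter $H\supseteq j[G]$. Since conditions have
thin supports, $j[G]$ does not determine $H$ at the coordinates occupied by
the generators of the ultrafilter. In \cite{BK} this freedom is removed by
making the forcing code its own generic filter.

We use forcings without coding, and exploit a similar freedom at all
ultrafilters simultaneously. Changing $H$ at the generator turns one
ultrafilter into another. We show that this operation is the Stone dual of an
automorphism, and that the automorphism has a description which mentions
neither ultrafilters nor large cardinals. For a Cohen real $c$ it is
\[
\dot Y_c\ \longmapsto\ \{n<\omega \mid n\in \dot Y_{c\,\triangle\,\{n\}}\}.
\]
That is, to decide whether $n$ is in the image of $Y$, we reevaluate a name
for $Y$ after changing the $n$-th bit of $c$.

Altering a generic filter inside a single ultrapower is a known technique. It
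appears in Woodin's surgery argument (see \cite{Cum}), whose name we borrow,
and in the tuning forks of Friedman and Thompson \cite{FT}. The closest
precedent is due to Kaplan \cite{Kap}. He changes the value of a
nonstationary support product at the critical point, and obtains up to
$\kappa^+$ normal measures on $\kappa$ with a common ultrapower. Applied at a
measurable cardinal, our automorphisms raise this to the largest possible
number.

\begin{theorem}\label{Thm:Measures}
Let $\kappa$ be inaccessible, let $G\subseteq\Add(\kappa,\mu)$ be generic, and
let $U$ be a normal measure on $\kappa$ in $V[G]$. Then at least $(2^\mu)^V$
normal measures of $V[G]$ have the same ultrapower as $U$. Hence, relative to
a supercompact cardinal, it is consistent that $\kappa$ is supercompact,
$2^\kappa=\kappa^+$, and every normal measure on $\kappa$ shares its
ultrapower with $2^{2^\kappa}=\kappa^{++}$ others.
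\end{theorem}

Section \ref{Sec:Blueprint} isolates the properties of a forcing which produce
an automorphism, and those which make it nowhere trivial. Following \cite{BK},
we call such lists of properties blueprints. Section \ref{Sec:Matchings}
contains a combinatorial fact about generic extensions. In Section
\ref{Sec:Realizing} we realize the blueprints and prove the three theorems. We
also obtain a nowhere trivial automorphism in the Hechler model, and in a
model of ZF + DC with no nonprincipal ultrafilter on $\omega$.

\medskip\noindent
We write $p\geq q$ when $p$ is a stronger condition than $q$. Other notation
and the basic facts about forcing are as in \cite{Jech}.

\section{Blueprints for Automorphisms in Generic Extensions}\label{Sec:Blueprint}

This section gives two blueprints. The first yields an automorphism of a
quotient $\power(\lambda)/J$ in a generic extension. The second adds
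assumptions under which this automorphism is nowhere trivial.

\begin{notation}${}$
\begin{enumerate}
\item $\dot Y_H$ is the value of the name $\dot Y$ under the generic filter
$H$. Assertions about all generic filters abbreviate the corresponding forcing
statements. A name for a subset of $\lambda$, or for a function on $\lambda$,
is assumed to be forced to be one by every condition.
\item If $\rho\in V$ is an automorphism of $\po$ and $H$ is generic, then
$\rho[H]$ is generic and $V[\rho[H]]=V[H]$.
\item If $J\in V$ is an ideal on $\lambda$, then $J^H$ is the ideal which it
generates in $V[H]$. The class of $Y\subseteq\lambda$ modulo the ideal under
discussion is $[Y]$.
\end{enumerate}
\end{notation}

\begin{definition}
Let $\theta\leq\lambda$ be infinite cardinals and let $\pi$ be an automorphism
of $\power(\lambda)/[\lambda]^{<\theta}$. We say that $\pi$ is \emph{trivial
on} $B\subseteq\lambda$ if there is an injection $h\colon B\to\lambda$ such
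that $\pi([Z])=[h[Z]]$ for all $Z\subseteq B$. It is \emph{nowhere trivial} if
it is trivial on no set of size at least $\theta$.
\end{definition}

Defining triviality by inverse images gives the same notion of nowhere
triviality; see \cite[Section 2]{LM}.

\subsection{The Surgery Blueprint}

\begin{definition}[Surgery blueprint]\label{Def:Surgery}
Let $\po$ be a poset, $J$ a proper ideal on $\lambda$, and
$\tau=\la\tau_\alpha\mid\alpha<\lambda\ra$ a sequence, all in $V$. The surgery
blueprint for $(\po,J,\tau)$ consists of two assumptions.
\begin{enumerate}[label=S\arabic*.]
\item Each $\tau_\alpha$ is an automorphism of $\po$, and
$\tau_\alpha\circ\tau_\alpha$ is the identity.
\item For every generic $H$ and every $p\in H$,
$\{\alpha<\lambda\mid p\notin\tau_\alpha[H]\}\in J^H$.
\end{enumerate}
\end{definition}

Note that S2 holds whenever $\{\alpha\mid\tau_\alpha(p)\neq p\}\in J$ for
every $p\in\po$.

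\begin{example}\label{Ex:NS}
Let $\kappa$ be measurable. Let $\po$ consist of the partial functions from
the inaccessibles below $\kappa$ into $2$ whose domain is nonstationary in
every inaccessible $\leq\kappa$. Let $\tau_\alpha$ change the value of a
condition at $\alpha$, if it has one. Then
$\{\alpha\mid\tau_\alpha(p)\neq p\}=\dom(p)$, so the blueprint holds for the
nonstationary ideal $J$ on $\kappa$. This is the splitting forcing of
\cite{Kap}, and S2 is the freedom left by nonstationary supports in
\cite{FM,BK}. The applications below use other ideals.
\end{example}

For a name $\dot Y$ of a subset of $\lambda$, put
\[
\dot Y^\tau=\{(\check\alpha,p)\mid \alpha<\lambda,\ p\in\po,\
\tau_\alpha(p)\Vdash\check\alpha\in\dot Y\}.
\]
By the forcing theorem, for every generic $H$ and every $\alpha<\lambda$,
\begin{equation}\label{Eq:Surgery}
\alpha\in(\dot Y^\tau)_H\iff \alpha\in\dot Y_{\tau_\alpha[H]}.
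\end{equation}

\begin{theorem}\label{Thm:Surgery}
Suppose that $(\po,J,\tau)$ satisfies the surgery blueprint and
$G\subseteq\po$ is generic. In $V[G]$, the formula
\[
\pi_\tau([\dot Y_G])=[(\dot Y^\tau)_G]
\]
defines an automorphism of $\power(\lambda)/J^G$. It is its own inverse, and
it fixes $[A]$ for every $A\in\power(\lambda)\cap V$.
\end{theorem}

We divide the proof into three lemmas.

\begin{lemma}\label{Lem:WellDefined}
If $[\dot Y_G]=[\dot Z_G]$, then $[(\dot Y^\tau)_G]=[(\dot Z^\tau)_G]$.
\end{lemma}

\begin{lemma}\label{Lem:Hom}
$\pi_\tau$ is a Boolean homomorphism which fixes the classes of ground model
sets.
\end{lemma}

\begin{lemma}\label{Lem:Compose}
Suppose that $\sigma$, $\tau$ and
$\tau\sigma=\la\tau_\alpha\circ\sigma_\alpha\mid\alpha<\lambda\ra$ all satisfy
the blueprint for $\po$ and $J$. Then
$\pi_\sigma\circ\pi_\tau=\pi_{\tau\sigma}$.
\end{lemma}

By Lemma \ref{Lem:WellDefined}, $\pi_\tau$ is a function. It belongs to
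$V[G]$, being defined from $G$, $\tau$ and the set of names contained in
$\{\check\alpha\mid\alpha<\lambda\}\times\po$. By Lemma \ref{Lem:Compose} with
$\sigma=\tau$, its square is the identity. With Lemma \ref{Lem:Hom}, this
gives Theorem \ref{Thm:Surgery}.

\begin{proof}(Lemma \ref{Lem:WellDefined})
There are $A\in J$ and $p\in G$ such that
$p\Vdash\dot Y\triangle\dot Z\subseteq\check A$. By S2, the set
$D=\{\alpha\mid p\notin\tau_\alpha[G]\}$ is in $J^G$. Let
$\alpha\notin A\cup D$. Then $\tau_\alpha[G]$ is a generic filter containing
$p$, so $\alpha\in\dot Y_{\tau_\alpha[G]}$ if and only if
$\alpha\in\dot Z_{\tau_\alpha[G]}$. By \eqref{Eq:Surgery},
$(\dot Y^\tau)_G\triangle(\dot Z^\tau)_G\subseteq A\cup D$.
\end{proof}

\begin{proof}(Lemma \ref{Lem:Hom})
Given $\dot Y$ and $\dot Z$, take a name $\dot X$ with
$\dot X_H=\dot Y_H\cap\dot Z_H$ for every generic $H$. Applying this to each
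$H=\tau_\alpha[G]$, we get from \eqref{Eq:Surgery} that
$(\dot X^\tau)_G=(\dot Y^\tau)_G\cap(\dot Z^\tau)_G$. Complements are treated
in the same way. For $A\in V$ we have $\check A_{\tau_\alpha[G]}=A$ for all
$\alpha$, and so $(\check A^\tau)_G=A$.
\end{proof}

\begin{proof}(Lemma \ref{Lem:Compose})
The class $\pi_\tau([\dot Y_G])$ is represented by the name $\dot Y^\tau$, so
its image under $\pi_\sigma$ is $[((\dot Y^\tau)^\sigma)_G]$. Apply
\eqref{Eq:Surgery} first to $G$ and then to $\sigma_\alpha[G]$:
\[
\alpha\in((\dot Y^\tau)^\sigma)_G
\iff\alpha\in(\dot Y^\tau)_{\sigma_\alpha[G]}
\iff\alpha\in\dot Y_{\tau_\alpha[\sigma_\alpha[G]]}
\iff\alpha\in(\dot Y^{\tau\sigma})_G.\qedhere
\]
\end{proof}

\subsection{The Action on Ultrafilters}

The next proposition makes the connection with \cite{BK} precise. The dual of
$\pi_\tau$ keeps the embedding of the ground model and the generator, and
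alters the image of the generic filter.

\begin{proposition}\label{Prop:Ultra}
In the setting of Theorem \ref{Thm:Surgery}, let $U\in V[G]$ be an ultrafilter
on $\lambda$ disjoint from $J^G$. Let $U'$ be the ultrafilter consisting of
those $Y$ for which $\pi_\tau([Y])$ is represented by a member of $U$. There
is an isomorphism
\[
k\colon\Ult(V[G],U')\to\Ult(V[G],U)
\]
such that $k([f]_{U'})=[f]_U$ for all $f\in V$, and
$k([\alpha\mapsto G]_{U'})=[\alpha\mapsto\tau_\alpha[G]]_U$.
\end{proposition}

\begin{proof}
For a name $\dot f$ of a function on $\lambda$, let $\dot f^\tau$ be a name
such that $(\dot f^\tau)_H(\alpha)=\dot f_{\tau_\alpha[H]}(\alpha)$ for all
generic $H$ and all $\alpha$. Let $R$ be either $=$ or $\in$, and let $\dot Y$
name $\{\alpha\mid\dot f(\alpha)\mathrel{R}\dot g(\alpha)\}$. By
\eqref{Eq:Surgery},
\[
(\dot Y^\tau)_G=\{\alpha\mid(\dot f^\tau)_G(\alpha)\mathrel{R}
(\dot g^\tau)_G(\alpha)\}.
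\]
Also $\dot Y_G\in U'$ if and only if $(\dot Y^\tau)_G\in U$. Therefore
$k([\dot f_G]_{U'})=[(\dot f^\tau)_G]_U$ is well defined and injective, and it
preserves $\in$ in both directions. It is onto because
$((\dot f^\tau)^\tau)_G=\dot f_G$. The last two assertions follow by taking
for $\dot f$ a check name, and the name of the constant function with value
$\dot G$.
\end{proof}

\begin{remark}
If $\po$ is self coding in the sense of \cite{BK}, then $H$ can be read off
from the stationary sets of $V[H]$. Hence $\tau_\alpha[G]=G$ for all $\alpha$,
and $\pi_\tau$ is the identity. Thus self coding excludes the phenomenon used
here.
\end{remark}

\subsection{The Extended ``Nowhere Trivial'' Blueprint}

A \emph{matching} on $\lambda$ is a set of ordered pairs
$(a,b)\in\lambda\times\lambda$ with $a\neq b$, no two of which have an entry
in common.

\begin{definition}[``Nowhere trivial'' blueprint]\label{Def:NT}
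Let $\theta\leq\lambda$ be infinite cardinals and $J=[\lambda]^{<\theta}$. The
``nowhere trivial'' blueprint consists of the surgery blueprint for
$(\po,J,\tau)$ and the following assumptions on every generic extension
$V[G]$.
\begin{enumerate}[label=N\arabic*.]
\item $\theta$ remains a cardinal, and $J^G=([\lambda]^{<\theta})^{V[G]}$.
\item There is $c\subseteq\lambda$ with $\pi_\tau([c])=[\lambda\setminus c]$.
\item For every matching $E$ of size $\theta$ there is $A\subseteq\lambda$
such that $\pi_\tau([A])=[A]$, and such that $a\in A$ and $b\notin A$ for
$\theta$ many $(a,b)\in E$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{Thm:NT}
Under the ``nowhere trivial'' blueprint, $\pi_\tau$ is a nowhere trivial
automorphism of $\power(\lambda)/[\lambda]^{<\theta}$ in $V[G]$.
\end{theorem}

\begin{proof}
Write $\pi=\pi_\tau$, and suppose that the injection $h$ witnesses that $\pi$
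is trivial on $B$. We show that $|B|<\theta$.

\begin{claim}
The set $D=\{a\in B\mid h(a)\neq a\}$ has size less than $\theta$.
\end{claim}

\begin{proof}
Suppose not. As $h$ is injective, each pair $(a,h(a))$ with $a\in D$ shares an
entry with at most two other such pairs. So these pairs include a matching $E$
of size $\theta$. Take $A$ as in N3, and put
$Z=\{a\in A\cap B\mid h(a)\notin A\}$. Then $|Z|\geq\theta$ and
\[
[h[Z]]=\pi([Z])\leq\pi([A])=[A].
\]
But $h[Z]$ has size at least $\theta$ and is disjoint from $A$.
\end{proof}

By the claim, $\pi([Z])=[Z]$ for all $Z\subseteq B$. With $c$ as in N2,
\[
[B\cap c]=\pi([B\cap c])\leq[\lambda\setminus c]
\quad\text{and}\quad
[B\setminus c]=\pi([B\setminus c])\leq[c].
\]
Hence both $B\cap c$ and $B\setminus c$ have size less than $\theta$.
\end{proof}

\section{Matchings in Generic Extensions}\label{Sec:Matchings}

Since $\pi_\tau$ fixes the classes of ground model sets, it is natural to
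verify N3 with a set $A\in V$. This section shows that this is possible for a
class of posets which includes all the Cohen posets we need.

\begin{definition}
Let $\kappa$ be regular. A poset $\po$ is \emph{$\kappa$-tame} if
\begin{enumerate}
\item $\po$ is $\kappa^+$-c.c.\ and adds no sequences of ordinals of length
less than $\kappa$;
\item in every generic extension $V[G]$, each set of ordinals of size $\kappa$
lies in $V[G\cap\po_0]$ for some complete subposet $\po_0\in V$ of size at
most $\kappa$.
\end{enumerate}
\end{definition}

A $\kappa$-tame poset preserves cofinalities. If $\kappa^{<\kappa}=\kappa$ and
$X$ is any set, then the poset of partial functions from $X$ to $2$ of size
less than $\kappa$ is $\kappa$-tame.

\begin{proposition}\label{Prop:Tame}
Let $\po$ be $\kappa$-tame, let $\kappa\leq\theta\leq\lambda$ be cardinals,
and let $G\subseteq\po$ be generic.
\begin{enumerate}
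\item Every subset of $\lambda$ of size less than $\theta$ in $V[G]$ is
contained in one from $V$.
\item For every matching $E\in V[G]$ on $\lambda$ of size $\theta$ there is a
matching $M\in V$ with $|M\cap E|=\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
A set of ordinals of size less than $\kappa$ belongs to $V$. One of size
$\nu\geq\kappa$ is covered by a ground model set of size $\nu$, by the chain
condition. This proves (1).

For (2), suppose that $p_0$ forces $\dot E$ to be a matching of size $\theta$.
It suffices to find a matching $M\in V$ and an extension of $p_0$ forcing
$|\check M\cap\dot E|=\theta$. A set $X$ contains entries of at most $|X|$
pairs of a matching. Therefore:
\begin{itemize}
\item[$(*)$] If $p\geq p_0$ and $X\in[\lambda]^{<\theta}$, then there are
$q\geq p$ and a pair $e$ with no entry in $X$ such that
$q\Vdash\check e\in\dot E$.
\end{itemize}

\noindent\textbf{Case 1:} $\theta=\kappa$. By the second clause of tameness,
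we may assume that $|\po|\leq\kappa$. List the extensions of $p_0$ as
$\la r_i\mid i<\kappa\ra$, each one occurring cofinally often. Using $(*)$,
recursively choose $q_i\geq r_i$ and $e_i$ so that
$q_i\Vdash\check e_i\in\dot E$ and $e_i$ has no entry in common with an
earlier $e_j$. Then $M=\{e_i\mid i<\kappa\}$ is a matching. For each
$j<\kappa$ the set $\{q_i\mid i>j\}$ is dense above $p_0$. So $p_0$ forces
that $q_i\in\dot G$ for cofinally many $i$, and hence that
$|\check M\cap\dot E|=\kappa$.

\medskip
The remaining cases use the following claim.

\begin{claim}\label{Claim:Step}
Let $\nu$ be regular with $\kappa<\nu\leq\theta$, let $p\geq p_0$, and let
$X\in[\lambda]^{<\theta}$. There are $q\geq p$ and a matching $N$ of size
$\nu$, with no entries in $X$, such that $q\Vdash|\check N\cap\dot E|=\nu$.
\end{claim}

\begin{proof}
By $(*)$, recursively choose $q_i\geq p$ and $e_i$ for $i<\nu$, so that
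$q_i\Vdash\check e_i\in\dot E$ and $N=\{e_i\mid i<\nu\}$ is a matching with no
entries in $X$. Suppose that $p$ forces $\{i\mid q_i\in\dot G\}$ to be bounded
in $\nu$. By the chain condition, $p$ forces this set to be contained in some
fix $j<\nu$. This is impossible, since $q_j\geq p$. So some $q\geq p$ forces
the set to be unbounded, and $q$ is as required.
\end{proof}

\noindent\textbf{Case 2:} $\theta>\kappa$ is regular. Apply the claim with
$\nu=\theta$.

\medskip
\noindent\textbf{Case 3:} $\theta$ is singular. Fix an increasing sequence
$\la\nu_\xi\mid\xi<\cf(\theta)\ra$ of regular cardinals above $\kappa$,
cofinal in $\theta$. We recursively construct matchings $M_\xi$ of size
$\nu_\xi$, with pairwise disjoint sets of entries, such that
$p_0\Vdash|\check M_\xi\cap\dot E|=\nu_\xi$.

At step $\xi$, apply Claim \ref{Claim:Step} repeatedly with $\nu=\nu_\xi$.
Each time, let $X$ be the set of all entries used so far, and let $p\geq p_0$
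be incompatible with the conditions $q$ already chosen during this step. Stop
when these conditions form a maximal antichain above $p_0$. This happens after
fewer than $\kappa^+$ applications, so throughout we have
$|X|\leq\nu_\xi+|\xi|<\theta$. Let $M_\xi$ be the union of the matchings
chosen during the step. Then $M=\bigcup_\xi M_\xi$ is a matching, and
$p_0\Vdash|\check M\cap\dot E|=\theta$.
\end{proof}

\begin{corollary}\label{Cor:Tame}
Suppose that $\po$ is $\kappa$-tame, $\kappa\leq\theta\leq\lambda$, and
$(\po,[\lambda]^{<\theta},\tau)$ satisfies the surgery blueprint. Then N1 and
N3 hold.
\end{corollary}

\begin{proof}
N1 follows from the first part of Proposition \ref{Prop:Tame}. For N3, take
$M$ from the second part, and let $A\in V$ be the set of first entries of its
pairs. Every $(a,b)\in M\cap E$ has $a\in A$ and $b\notin A$.
\end{proof}

\section{Realizing the Blueprints}\label{Sec:Realizing}

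In subsection \ref{Sub:Cohen} we realize the blueprints by Cohen forcing, and
in subsection \ref{Sub:Hechler} by iterated Hechler forcing. The main theorems
are proved in subsection \ref{Sub:Final}.

\subsection{Cohen Forcing}\label{Sub:Cohen}

Let $\kappa^{<\kappa}=\kappa\leq\theta\leq\lambda$ be infinite cardinals and
let $\mu\geq1$. Fix a set $I$ and a function $g\colon\lambda\to I$ such that
\begin{equation}\label{Eq:g}
|g^{-1}[D]|<\theta\quad\text{for every }D\in[I]^{<\kappa}.
\end{equation}
Let $\po$ be the poset of partial functions from $\mu\times I$ to $2$ of size
less than $\kappa$. For $S\subseteq\mu$ and $\alpha<\lambda$, let
$\tau^S_\alpha(p)$ be obtained from $p$ by changing its value at every point
of $\dom(p)\cap(S\times\{g(\alpha)\})$. For $\xi<\mu$, let $\dot c_\xi$ name
the set
\[
c_\xi=\{\alpha<\lambda\mid(\textstyle\bigcup G)(\xi,g(\alpha))=1\}.
\]

\begin{theorem}\label{Thm:Cohen}
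Each $(\po,[\lambda]^{<\theta},\tau^S)$ satisfies the surgery blueprint. In
$V[G]$, the map $S\mapsto\pi_S=\pi_{\tau^S}$ embeds the group
$(\power(\mu)^V,\triangle)$ into the automorphism group of
$\power(\lambda)/[\lambda]^{<\theta}$. Moreover, $\pi_S$ is nowhere trivial
whenever $S\neq\emptyset$.
\end{theorem}

\begin{proof}
S1 is clear. If $\tau^S_\alpha(p)\neq p$, then $g(\alpha)$ is the second
coordinate of a point of $\dom(p)$. By \eqref{Eq:g} this happens for fewer
than $\theta$ many $\alpha$, which gives S2. Corollary \ref{Cor:Tame} gives N1
and N3.

If $\xi\in S$, the generic functions given by $G$ and $\tau^S_\alpha[G]$
differ at $(\xi,g(\alpha))$. If $\xi\notin S$, they agree there. By
\eqref{Eq:Surgery},
\begin{equation}\label{Eq:Flip}
\pi_S([c_\xi])=
\begin{cases}
[\lambda\setminus c_\xi] & \text{if }\xi\in S,\\
[c_\xi] & \text{if }\xi\notin S.
\end{cases}
\end{equation}
So N2 holds when $S\neq\emptyset$, and then $\pi_S$ is nowhere trivial by
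Theorem \ref{Thm:NT}. Finally,
$\tau^T_\alpha\circ\tau^S_\alpha=\tau^{S\triangle T}_\alpha$. Hence
$S\mapsto\pi_S$ is a homomorphism by Lemma \ref{Lem:Compose}, and it is
injective by \eqref{Eq:Flip}.
\end{proof}

\subsection{Iterated Hechler Forcing}\label{Sub:Hechler}

A Hechler condition is a pair $(s,f)\in\omega^{<\omega}\times\omega^\omega$.
We have $(t,f')\geq(s,f)$ if $t\supseteq s$, $f'\geq f$ pointwise, and
$t(m)\geq f(m)$ for $|s|\leq m<|t|$. In an iteration, a condition can be moved
by infinitely many $\tau_n$, so we need S2 in its full generality.

\begin{theorem}\label{Thm:Hechler}
A finite support iteration $\po_\delta$ of Hechler forcing with
$\cf(\delta)>\omega$ adds a nowhere trivial automorphism of
$\power(\omega)/\fin$.
\end{theorem}

\begin{proof}
Let $d_\xi$ be the generic real added at stage $\xi$. At stage $0$ we use only
the dense set of conditions $(s,f)$ in which $f$ takes even values. Let
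$\tau_n$ act on these by exchanging $2k$ and $2k+1$ in the entry $s(n)$, if
$n<|s|$. This is an involutive automorphism, and it fixes $(s,f)$ when
$n\geq|s|$.

Extend $\tau_n$ recursively to each $\po_\xi$, by applying to the name in each
later coordinate the induced action on names. This is an involutive
automorphism, because every iterand is Hechler forcing as computed in the
extension. For $\xi>0$, the filters $G$ and $\tau_n[G]$ give the same Hechler
filter at stage $\xi$, and so the same real $d_\xi$.

\begin{claim}
Every $p\in G_\xi$ belongs to $\tau_n[G_\xi]$ for all but finitely many $n$.
\end{claim}

\begin{proof}
We argue by induction on $\xi\leq\delta$. The case $\xi=1$ was noted above,
and limit stages follow from the finiteness of supports.

Let $\xi\geq1$ and $p\in G_{\xi+1}$. Strengthening $p$ within $G_{\xi+1}$, we
may assume that $p(\xi)=(\check s,\dot f)$. Put $f=\dot f_{G_\xi}$ and
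$f_n=\dot f_{\tau_n[G_\xi]}$. For each $m$, some condition in $G_\xi$ decides
$\dot f(m)$. By the induction hypothesis, $f_n(m)=f(m)$ for almost all $n$. So
$f^*(m)=\max_n f_n(m)$ defines a function $f^*\in\omega^\omega\cap V[G_\xi]$.

Choose $k\geq|s|$ such that $d_\xi(m)\geq f^*(m)$ for all $m\geq k$. For
almost all $n$ we have $p\uhr\xi\in\tau_n[G_\xi]$ and $f_n\uhr k=f\uhr k$. For
such $n$, the real $d_\xi$ extends $s$ and satisfies $d_\xi(m)\geq f_n(m)$ for
all $m\geq|s|$. Hence $p\in\tau_n[G_{\xi+1}]$.
\end{proof}

This proves S2 for $J=\fin$, and N1 is immediate. The set
$\{n\mid d_0(n)\text{ is odd}\}$ witnesses N2.

For N3, let $E$ be an infinite matching. Since $\cf(\delta)>\omega$, we have
$E\in V[G_\xi]$ for some $0<\xi<\delta$. Put
$A=\{n\mid d_\xi(n)\text{ is odd}\}$. Its natural name has the same value
under every $\tau_n[G]$, so $\pi_\tau([A])=[A]$. By the genericity of $d_\xi$
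over $V[G_\xi]$, infinitely many $(a,b)\in E$ have $a\in A$ and $b\notin A$.
Now Theorem \ref{Thm:NT} applies.
\end{proof}

\subsection{The Main Theorems and Their Consequences}\label{Sub:Final}

\begin{proof}(Theorem \ref{Thm:Main})
Apply Theorem \ref{Thm:Cohen} with $\kappa=\theta=\lambda=I=\omega$ and $g$
the identity. The automorphisms $\pi_S$, for nonempty $S\in\power(\mu)^V$, are
distinct and nowhere trivial, and they fix the classes of ground model sets.
If $\mu^{\aleph_0}=\mu$, then in $V[G]$ we have $\mathfrak c=\mu$ and
$2^{\mathfrak c}=(2^\mu)^V$.
\end{proof}

\begin{proof}(Theorem \ref{Thm:Higher})
For (1), let $\la\lambda_i\mid i<\kappa\ra$ be an increasing sequence of
ordinals cofinal in $\lambda$. Apply Theorem \ref{Thm:Cohen} with $\mu=1$,
$\theta=\lambda$, $I=\kappa$ and $g(\alpha)=\min\{i\mid\alpha<\lambda_i\}$.
The preimage under $g$ of a bounded subset of $\kappa$ is bounded in
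$\lambda$, so \eqref{Eq:g} holds. The poset does not depend on $\lambda$.

For (2), apply Theorem \ref{Thm:Cohen} with $\mu=1$, $I=\lambda$ and $g$ the
identity. The poset is isomorphic to $\Add(\kappa,\lambda)$ and does not
depend on $\theta$.

For (3), start with GCH and let $G$ be generic for the Easton product of the
posets $\Add(\nu,1)$ over all regular $\nu$. We use the standard facts
\cite[Chapter 15]{Jech} that cofinalities and GCH are preserved, and that for
regular $\nu$ every $\nu$-sequence of ordinals in $V[G]$ is added by the
coordinates $\leq\nu$.

Given $\lambda$, let $\kappa=\cf(\lambda)$, and let $W$ be the extension of
$V$ by all coordinates other than $\kappa$. Then $V[G]$ is a generic extension
of $W$ by $\qo=\Add(\kappa,1)^V$, which has size $\kappa$. Over $W$, the poset
$\qo$ adds no $\nu$-sequences of ordinals for regular $\nu<\kappa$. The least
length of a new sequence is always regular, so $\qo$ is $\kappa$-tame in $W$.

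With $g$ as in (1), let $\tau_\alpha$ change the value of a condition of $\qo$
at $g(\alpha)$. Then S1, S2 and N2 hold over $W$ exactly as in Theorem
\ref{Thm:Cohen}, and Corollary \ref{Cor:Tame} gives N1 and N3. Theorem
\ref{Thm:NT}, applied with ground model $W$, completes the proof.
\end{proof}

\begin{proof}(Theorem \ref{Thm:Measures})
Apply Theorem \ref{Thm:Cohen} with $\theta=\lambda=I=\kappa$ and $g$ the
identity. For $S\in\power(\mu)^V$, let $U_S$ be the ultrafilter obtained from
$U$ and $\pi_S$ in Proposition \ref{Prop:Ultra}. The ultrapowers by $U_S$ and
$U$ are isomorphic, so they have the same transitive collapse.

The isomorphism respects ground model functions, in particular the identity on
$\kappa$ and the constant functions with ordinal values. Thus $j_{U_S}$ and
$j_U$ agree on the ordinals, and $[\mathrm{id}]_{U_S}=[\mathrm{id}]_U=\kappa$.
So $U_S$ is a normal measure. If $\xi\in S\triangle T$, then by
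\eqref{Eq:Flip} the set $c_\xi$ belongs to exactly one of $U_S$ and $U_T$.
Hence these measures are pairwise distinct.

For the consistency statement, start with GCH and a supercompact $\kappa$. By
Laver's theorem \cite{Laver}, a forcing of size $\kappa$ makes the
supercompactness of $\kappa$ indestructible by $\kappa$-directed closed
forcing. Follow it by $\Add(\kappa,\kappa^+)$. In the final model $\kappa$ is
supercompact, $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$, and the
first part applies with $\mu=\kappa^+$.
\end{proof}

We end with three consequences. The first explains why the goal of \cite{BK}
cannot be reached by a forcing whose last step is Cohen forcing at $\kappa$,
whatever preparation precedes it.

\begin{corollary}
If $\kappa$ is inaccessible, $\mu\geq1$, and $\kappa$ is measurable after
forcing with $\Add(\kappa,\mu)$, then in the extension the Mitchell order on
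normal measures on $\kappa$ is not linear. In particular, the Ultrapower Axiom
fails there.
\end{corollary}

\begin{proof}
No measure belongs to its own ultrapower, so distinct normal measures with the
same ultrapower are incomparable. The Ultrapower Axiom implies that the
Mitchell order on normal measures is linear \cite{Gol}.
\end{proof}

Shelah and Stepr\=ans \cite{SS02} showed that Martin's Axiom is consistent
with a nowhere trivial automorphism. For its $\sigma$-centered fragment, the
continuum can be prescribed.

\begin{corollary}
Every model of Martin's Axiom has a generic extension with the same cardinals
and the same value of $\mathfrak c$, in which
$\mathrm{MA}(\sigma\text{-centered})$ holds and $\power(\omega)/\fin$ has a
nowhere trivial automorphism.
\end{corollary}

\begin{proof}
Add one Cohen real. This preserves $\mathrm{MA}(\sigma\text{-centered})$, by a
theorem of Roitman \cite{Roit}.
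\end{proof}

\begin{corollary}
If ZFC is consistent, then so is ZF + DC + ``there is no nonprincipal
ultrafilter on $\omega$'' + ``$\power(\omega)/\fin$ has a nowhere trivial
automorphism''.
\end{corollary}

\begin{proof}
By \cite{Sh84}, we may start with a model $W$ of ZF + DC in which every set of
reals has the Baire property. Let $c$ be a Cohen real over $W$. For a
countable poset and $\lambda=\theta=\omega$, the proofs of Theorem
\ref{Thm:Surgery}, Theorem \ref{Thm:NT} and Case 1 of Proposition
\ref{Prop:Tame} make choices only among conditions and natural numbers. So
$W[c]$ has a nowhere trivial automorphism.

To see that DC holds in $W[c]$, take a name for a nonempty tree without
terminal nodes. By DC in $W$, there is a nonempty countable set of names for
nodes such that each of them is, densely often, forced to be properly extended
by another. Their values form a countable set of nodes with no maximal
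element, and this gives an infinite branch.

Finally, suppose that $p$ forces $\dot U$ to be a nonprincipal ultrafilter on
$\omega$. In $W$, put
$F_q=\{A\subseteq\omega\mid q\Vdash\check A\in\dot U\}$ for $q\geq p$. Each
$F_q$ is a proper filter which contains the cofinite sets and has the Baire
property. By the topological zero-one law it is meager, and so is its dual
ideal. But these countably many filters and ideals cover $\power(\omega)^W$,
contradicting the Baire category theorem in $W$.
\end{proof}

\end{document}
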